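\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scal}{\mathcal S}
\newcommand{\wcal}{\mathcal W}
\newcommand{\ucal}{\mathcal U}
\newcommand{\ocal}{\mathcal O}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ical}{\mathcal I}
\newcommand{\Hh}{\widehat H_\hbar}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\mathbf e}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lemma}[theo]{{\sc Lemma}}

\title[Eigenspace Wigner distributions and Zoll energy surfaces]
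{Interface asymptotics of eigenspace Wigner distributions and Zoll energy surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanin and Zelditch proved that the Wigner distributions of the eigenspace projections of the isotropic harmonic oscillator have an Airy profile in the $\hbar^{2/3}$-tube around the energy surface $\Sigma_E$. We determine how far this law extends among Schr\"odinger operators with potentials of quadratic growth. At a point of a strongly convex $\Sigma_E$, it holds for some sharp spectral windows of width $o(\hbar)$ if and only if the point is periodic and its Poincar\'e map is the identity. In that case we obtain a uniform Airy formula in a fixed neighborhood of the point. Without convexity, the law holds on all of a connected $\Sigma_E$, for all sufficiently short windows of order $\hbar$, if and only if $\Sigma_E$ is Zoll, is curved in the flow direction, and misses its Wigner caustic. The converse statements come from a scaling limit, in a single Planck cell, at an arbitrary point of an arbitrary regular energy surface.
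\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the semi-classical Wigner distribution
\begin{equation}\label{E:W}
W_{\hbar,J}(x,\xi)=\int_{\R^d}\Pi_{\hbar,J}\Big(x+\frac v2,x-\frac v2\Big)e^{-\frac i\hbar v\cdot\xi}\frac{dv}{(2\pi\hbar)^d}
\end{equation}
of a sharp spectral projection of a Schr\"odinger operator on $L^2(\R^d)$,
\[
\Pi_{\hbar,J}=\mathbf 1_J(Q),\qquad Q=\frac{\Hh-E}{\hbar},\qquad \Hh=-\frac{\hbar^2}2\Delta+V.
\]
Here $J\subset\R$ is a bounded Borel set. Thus $\Pi_{\hbar,J}$ collects the eigenvalues in $E+\hbar J$, and $J=\{0\}$ gives the projection onto a single eigenspace. Throughout, $d\ge1$ and $V$ is real and smooth, with
\begin{equation}\label{E:V}
V(x)\ge c|x|^2-C\quad(c>0),\qquad \partial^\beta V\in L^\infty\quad(|\beta|\ge2).
\end{equation}
We write $z=(x,\xi)$ and $H(z)=\frac12|\xi|^2+V(x)$, and we assume that $\Sigma_E=\{H=E\}$ is non-empty and that $dH\neq0$ on it. The rescaled Wigner distribution and the rescaled distance to $\Sigma_E$ are
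\[
\wcal_{\hbar,J}=\hbar^{-1/3}(2\pi\hbar)^dW_{\hbar,J},\qquad u=u_\hbar(z)=\hbar^{-2/3}(H(z)-E).
\]

For $V=\frac12|x|^2$ and $\hbar=E/(N+d/2)$, Hanin and Zelditch \cite[Theorem 1.4]{HZ1} proved the interface law
\begin{equation}\label{E:HZ}
\wcal_{\hbar,\{0\}}(z)=2(2E)^{-1/3}\Ai\big(2(2E)^{-1/3}u\big)+o(1).
\end{equation}
Their proofs rest on the Mehler formula and on Laguerre functions. We ask for which operators, and at which points, a statement of this kind is true. We do not prescribe the profile in advance.

\begin{defn}\label{D:limit}
Let $\hbar_n\to0$ and let the sets $J_n$ lie in a fixed bounded interval. The sequence $(\hbar_n,J_n)$ has an \emph{interface limit} at $z_0\in\Sigma_E$ if there are a neighborhood $\ocal\subset T^*\R^d$ of $z_0$ and a continuous function $G$ on $\ocal\times\R$, with $G(z_0,\cdot)\not\equiv0$, such that for every $R$
\[
\sup\big\{|\wcal_{\hbar_n,J_n}(z)-G(z,u_{\hbar_n}(z))|:\ z\in\ocal,\ |u_{\hbar_n}(z)|\le R\big\}\longrightarrow0.
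\]
The windows are \emph{thin} if $\sup_{\lambda\in J_n}|\lambda|\to0$. Eigenspaces are the basic example.
\end{defn}

Let $\Xi$ be the Hamilton vector field of $H$, let $\Phi^t$ be its flow, and let $T(z)\in(0,\infty]$ be the minimal period of $z\in\Sigma_E$. We call $z$ a \emph{Zoll point} if $T(z)<\infty$ and the Poincar\'e map of its orbit, inside $\Sigma_E$, is the identity near $z$. We call $\Sigma_E$ \emph{Zoll} if all its points are. These conditions concern only one energy level, and they allow the period to vary from orbit to orbit. We prove:
\begin{enumerate}
\item Theorem \ref{T:Airy}, a uniform Airy law at Zoll points, which contains \eqref{E:HZ};\smallskip
\item Theorem \ref{T:converse}, showing that every interface limit is an Airy function, and that thin windows can have one only at a Zoll point;\smallskip
\item Theorem \ref{T:class}, a classification of the energy surfaces on which the law holds everywhere, with no convexity hypothesis;\smallskip
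\item Theorem \ref{T:cell}, which describes what replaces the law at all other points.
\end{enumerate}

\subsection{Statement of results}
The width of the interface is governed by
\[
\kappa(z)=H''(z)(\Xi,\Xi)=|\nabla V(x)|^2+\langle V''(x)\xi,\xi\rangle,
\]
which measures the curvature of $\Sigma_E$ in the direction of the flow. The profile is
\begin{equation}\label{E:Aik}
\Ai_\kappa(u)=\frac1{2\pi}\int_\R e^{-i(tu+\kappa t^3/24)}dt=
\begin{cases}2|\kappa|^{-1/3}\Ai(2\kappa^{-1/3}u),&\kappa\ne0,\\ \delta(u),&\kappa=0,\end{cases}
\end{equation}
with the real cube root. A periodic orbit has action $S=\oint\xi\cdot dx>0$. Near a Zoll point, $T$ is smooth on $\Sigma_E$, and we extend it smoothly off $\Sigma_E$. There $S$ and the Maslov index $\alpha$ (Section \ref{S:Zoll}) are constant, and we put
\[
\hbar_N=\frac{S}{2\pi(N+\alpha/4)},\qquad N\in\mathbb N,\ N\to\infty .
\]
Finally, $\langle u\rangle=(1+|u|^2)^{1/2}$.

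\subsection{Interface asymptotics at Zoll points}

\begin{theo}\label{T:Airy}
Let $z_0$ be a Zoll point with $\kappa(z_0)\ne0$ which is not the midpoint of two distinct points of $\Sigma_E$. Let $0<r<2\pi/T(z_0)$ and $\hbar=\hbar_N$. There are a neighborhood $\ocal$ of $z_0$ and smooth functions
\begin{equation}\label{E:rhob}
\rho=2\kappa^{-1/3}(H-E)+O\big((H-E)^2\big),\qquad b=\frac{4\pi}{T|\kappa|^{1/3}}+O(|H-E|)
\end{equation}
on $\ocal$, all independent of $N$, such that uniformly on $\ocal$
\begin{equation}\label{E:uniform}
\wcal_{\hbar,[-r,r]}=b\,\Ai(\hbar^{-2/3}\rho)+O\big(\hbar\langle u\rangle^{-1/4}\big).
\end{equation}
In particular,
\begin{equation}\label{E:scaling}
\wcal_{\hbar,[-r,r]}(z)=\frac{2\pi}{T(z)}\Ai_{\kappa(z)}(u)+O\big(\hbar+\hbar^{2/3}|u|\langle u\rangle^{5/4}\big).
\end{equation}
Both formulas remain true with $r$ replaced by a suitable sequence $r_N\to0$.
\end{theo}

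Call $\Sigma_E$ \emph{strongly convex} if it bounds a convex body and has positive principal curvatures, as happens when $V''>0$. Then $\kappa>0$ and the midpoint condition holds at every point.

For the isotropic oscillator, $T=2\pi$, $\kappa=2H$, and the window contains only the eigenvalue $E$. So \eqref{E:scaling} gives \eqref{E:HZ}, while \eqref{E:uniform} is a Laguerre expansion of the type in \cite{FW}. In that case
\[
\rho=2(2E)^{-1/3}(H-E)\Big(1-\frac{H-E}{5E}+\cdots\Big).
\]
The error in \eqref{E:scaling} therefore contains a non-zero multiple of $\hbar^{2/3}u^2\Ai_\kappa'(u)$, and the exponent $2/3$ is optimal.\footnote{The remainder $O(\hbar^{1-\epsilon}|u|^3)$ displayed in the arXiv version of \cite[Theorem 1.4]{HZ1} omits a term of this form.}

\subsection{Necessity of the Zoll condition}

\begin{theo}\label{T:converse}
Suppose that $(\hbar_n,J_n)$ has an interface limit $G$ at $z_0$. Then $\kappa(z_0)\ne0$, and
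\[
G(z,u)=c(z)\Ai_{\kappa(z)}(u),\qquad c(z)>0,
\]
for $z\in\Sigma_E$ near $z_0$. If the windows are thin, then $z_0$ is a Zoll point and $c\le2\pi/T$.
\end{theo}

\begin{cor}
If $\Sigma_E$ is strongly convex, then some sequence of thin windows has an interface limit at $z_0$ if and only if $z_0$ is a Zoll point.
\end{cor}

\noindent{\it Example: resonant oscillators.} Let $V=\frac12\sum\omega_j^2x_j^2$, where the $\omega_j$ are positive integers with greatest common divisor $1$, and let $E=\hbar(N+\frac12\sum\omega_j)$. The spectrum of $Q$ lies in $\Z$, so for $r<1$ the operator $\Pi_{\hbar,[-r,r]}$ is an eigenspace projection. It obeys \eqref{E:uniform}, with $T=2\pi$, at each point of $\Sigma_E$ where $\gcd\{\omega_j:(x_j,\xi_j)\ne0\}=1$. At every other point it has no interface limit, along any subsequence.

\medskip
\noindent{\it Example: variable period.} Identify $\R^2$ with $\C$ and let $F(q)=q+\varepsilon q^3$ with $\varepsilon$ small. Put $V(F(q))=E+|F'(q)|^{-2}(\frac12|q|^2-E)$ for $|q|^2\le2E+1$. Extend $V$ so that $V>E$ elsewhere and \eqref{E:V} holds. In the canonical coordinates $(q,p)$ induced by $F$ we have $H-E=|F'(q)|^{-2}(\frac12|p|^2+\frac12|q|^2-E)$. Hence $\Sigma_E$ is a strongly convex Zoll surface. The orbits on the two axes have periods $2\pi(1\pm6\varepsilon E)+O(\varepsilon^2)$, so the factor $2\pi/T(z)$ in \eqref{E:scaling} is not constant.

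\subsection{Classification without convexity}
If $\Sigma_E$ is Zoll, the pairs $(w_+,w_-)$ of points on a common orbit in $\Sigma_E$ form a compact manifold $\Lambda$ of dimension $2d$. The \emph{Wigner caustic} $\mathcal C$ is the set of critical values of the midpoint map $(w_+,w_-)\mapsto\frac12(w_++w_-)$ on $\Lambda\setminus\{w_+=w_-\}$.

\begin{theo}\label{T:class}
If $\Sigma_E$ is connected, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a sequence $\hbar_n\to0$ such that, for all sufficiently small $r>0$, the sequence $(\hbar_n,[-r,r])$ has an interface limit at every point of $\Sigma_E$.
\item[(ii)] $\Sigma_E$ is Zoll, $\kappa$ has no zero on $\Sigma_E$, and $\Sigma_E\cap\mathcal C=\emptyset$.
\end{enumerate}
In that case, for $\hbar=\hbar_N$ and $0<r<2\pi/\max T$, uniformly for bounded $u$,
\begin{equation}\label{E:nonconvex}
\wcal_{\hbar,[-r,r]}(z)=\frac{2\pi}{T(z)}\Ai_{\kappa(z)}(u)+O(\hbar^{1/6}).
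\end{equation}
\end{theo}

It is conjectured in \cite{HZ3} that, for convex Hamiltonians, the sharp sums $W_{\hbar,[-r,r]}$ have Airy asymptotics with smooth coefficients. Read uniformly in the tube, for every $r$, and with a non-vanishing leading coefficient, the conjecture implies (i). In that form it therefore fails for \emph{every} convex energy surface which is not Zoll.

\subsection{Asymptotics in a Planck cell}\label{S:cellintro}
Let $z_0\in\Sigma_E$ be arbitrary and put $\kappa=\kappa(z_0)$. Choose linear symplectic coordinates $(s,\tau,y)\in T^*\R\times T^*\R^{d-1}$ with $d\tau=dH(z_0)$, so that $\partial_s=\Xi(z_0)$. Set
\[
D_\hbar(s,\tau,y)=(\hbar^{1/3}s,\hbar^{2/3}\tau,\hbar^{1/2}y),\qquad B_\hbar=z_0+D_\hbar,\qquad H_0=\tau+\tfrac12\kappa s^2 .
\]
The map $B_\hbar$ sends the unit cube to a cell of volume $\hbar^d$, and $u_\hbar\circ B_\hbar\to H_0$ locally uniformly. If $T=T(z_0)<\infty$, let $\pcal$ be the linearized Poincar\'e map, acting on $y$. Let $\mu$ be the metaplectic operator over $\pcal$ on $L^2(\R^{d-1})$ whose sign is fixed by Lemma \ref{L:packets}. (For $d=1$ this space is $\C$.) For $|\omega|=1$ put
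\[
n_J(\omega)=\#\{\lambda\in J:\ e^{-iT\lambda}=\omega\}.
\]
We write $\sigma_1$ for the Weyl symbol with Planck constant $1$.

\begin{theo}\label{T:cell}
Let $J$ be a bounded interval. The following limits hold in $\scal'(\R^{2d})$.
\begin{enumerate}
\item[(a)] If $z_0$ is not periodic, then $\wcal_{\hbar,J}\circ B_\hbar\to|J|\,\Ai_\kappa(H_0)$ as $\hbar\to0$.
\item[(b)] Let $z_0$ be periodic, let $\hbar\to0$ along a sequence with $e^{iS/\hbar}\to e^{i\theta}$, and put $\M=e^{i\theta}\mu$. If $e^{-iT\lambda}$ is not an eigenvalue of $\M$ for either endpoint $\lambda$ of $J$, then
\[
\wcal_{\hbar,J}\circ B_\hbar\longrightarrow\frac{2\pi}T\,\Ai_\kappa(H_0)\otimes\sigma_1\big(n_J(\M)\big)(y).
\]
\end{enumerate}
\end{theo}

For instance, take the oscillator with frequencies $(1,3)$ and a point with $x_1=\xi_1=0$. Here $T=2\pi/3$, $\M^3=I$, and $n_{[-r,r]}(\M)=\frac13(I+\M+\M^{-1})$ for $r<1$. With $N$ fixed modulo $3$, Mehler's formula shows that the Airy profile of the eigenspace is multiplied by the fringe pattern $1+4\cos\big(\sqrt3|y|^2-(2N+1)\pi/3\big)$, where $y=\hbar^{-1/2}(x_1,\xi_1)$.

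\subsection{Outline of proofs}
Wigner distributions change sign, so Tauberian theorems do not apply to their values. For Theorem \ref{T:cell} we instead test $\Pi_{\hbar,J}$ on wave packets squeezed to fit in the $\hbar^{2/3}$-tube, which gives positive measures. These packets are too long for the usual quadratic approximation of the propagator. However, the additional cubic term is the derivative of $\kappa$ along the flow, and it cancels over a closed orbit.

An interface limit cannot depend on $y$. For thin windows this forces $\M=I$ and bounds the periods, which gives Theorem \ref{T:converse}.

At a Zoll point we invert $Q-\lambda$ by solving transport equations around the closed orbits. A contour integral then exhibits $W_{\hbar,[-r,r]}$ as a Lagrangian distribution on the manifold of chords. Short chords produce the Airy function. A long chord centered on $\Sigma_E$ contributes $O(\hbar^{1/6})$ to $\wcal$ if it is non-degenerate, and destroys the interface limit otherwise.

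\subsection{Prior and related results}
The description of Wigner functions by chords, the Wigner caustic, and the Airy law for $d=1$ are due to Berry \cite{B77}. Sharp windows for the isotropic oscillator are treated in \cite{HZ1,HZ2}. The closest general result is \cite{HZ3}. It proves Airy asymptotics for convex Hamiltonians and smoothed windows $f(Q)$, with $\hat f$ supported below the shortest period, and leaves sharp windows as the conjecture mentioned above.

Berry \cite{B89} derived formally the contribution of an isolated closed orbit to a smoothed window, an Airy function times transverse fringes; see also \cite{O}. Theorem \ref{T:cell}(b) is a distributional version of this formula for sharp windows, with no non-degeneracy assumption. Its proof follows the approach of Paul and Uribe \cite{PU} to the spectral measures of unsqueezed coherent states. The operator $\M$ is a linearization of the quantum monodromy of \cite{SZ}. Mixed $\hbar^{2/3}$ and $\hbar^{1/2}$ scaling occurs in Lohr's work \cite{L} on orbital coherent states of the oscillator.

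The link between periodic flows and eigenvalue clusters is classical \cite{DG,Ch}. Guillemin, Uribe and Wang \cite[Theorem 2.4]{GUW} showed that cluster projections of $O(\hbar^2)$ perturbations of the isotropic oscillator are Fourier integral operators. Proposition \ref{P:cluster} is a local version which allows a variable period. Clustering alone does not imply the Airy law, as the resonant oscillators show.

Two questions are not settled here. For general $V$ the window in Theorem \ref{T:Airy} may contain many distinct eigenvalues, and we do not decide when they coincide; this is the maximal degeneracy problem of \cite{HZ1}. We also do not decide when the limit in Theorem \ref{T:cell}(a) holds pointwise at a given non-periodic point.

\section{Background}

\subsection{Weyl calculus}
Let $\Op_\hbar$ denote Weyl quantization and $\sigma_\hbar$ its inverse, so that $\wcal_{\hbar,J}=\hbar^{-1/3}\sigma_\hbar(\Pi_{\hbar,J})$. We use metaplectic covariance and the following standard facts \cite{F,DS,BR,CR}.

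\begin{enumerate}
\item[(W1)] For $X$ of trace class, $\sigma_\hbar(X)(z)=2^d\Tr(XR_z)$. Here $R_z$ is a unitary involution with $R_z\Op_\hbar(a)R_z=\Op_\hbar(a(2z-\cdot))$. In particular $\sup|\sigma_\hbar(X)|\le2^d\|X\|_\tr$.\smallskip

\item[(W2)] For $\chi\in C_c^\infty(\R)$, the operator $\chi(\Hh)$ has rank $O(\hbar^{-d})$. Its symbol has an expansion in $\scal$ in powers of $\hbar$, with leading term $\chi(H)$ and all terms supported in $H^{-1}(\supp\chi)$.\smallskip

\item[(W3)] (Egorov.) For bounded $t$ and for $a$ in a bounded subset of $C_b^\infty$, the functions $a\circ\Phi^t$ are bounded in $C_b^\infty$, and $\|e^{itQ}\Op_\hbar(a)e^{-itQ}-\Op_\hbar(a\circ\Phi^t)\|=O(\hbar)$.\smallskip

\item[(W4)] Write $p=O_*(\varepsilon)$ if $|\partial^\beta p(v)|\le C_\beta\,\varepsilon\langle v\rangle^4$ for all $\beta$. Then $\|\Op_1(p)\phi\|\le C\varepsilon\|\phi\|_*$, where $\|\cdot\|_*$ is a fixed continuous norm on $\scal(\R^d)$.\smallskip

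\item[(W5)] For $z_0\in\Sigma_E$ let $z_t=\Phi^tz_0$ and $M_t=d\Phi^t(z_0)$. Let $H_t^{(2)}$ be the second order Taylor polynomial of $H-E$ at $z_t$. The solution of $i\hbar\partial_tU_2=\Op_\hbar(H_t^{(2)})U_2$, $U_2(0)=I$, is
\[
U_2(t)=e^{i\delta_t/\hbar}\,\mathcal T(z_t)\widehat M_t\mathcal T(z_0)^*,\qquad\delta_t=\frac12\int_0^t(\xi\cdot\dot x-x\cdot\dot\xi)\,dt',
\]
where $\mathcal T$ is Weyl translation and $\widehat M_t$ is the metaplectic lift of the path $M_t$. In particular $U_2(t)^*\Op_\hbar(a)U_2(t)=\Op_\hbar\big(a(z_t+M_t(\cdot-z_0))\big)$.
\end{enumerate}

\subsection{Lagrangian distributions}
Let $\Lambda\subset T^*\R^n$ be an embedded Lagrangian submanifold. Modulo terms which are $O(\hbar^\infty)$ in $\scal$, the class $I^m(\Lambda)$ consists of finite sums of integrals
\begin{equation}\label{E:osc}
\hbar^{m-k/2}\int_{\R^k}e^{i\psi(z,\theta)/\hbar}a(z,\theta;\hbar)\,d\theta.
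\end{equation}
Here $\psi$ is a real non-degenerate phase parametrizing an open part of $\Lambda$, and $a$ is bounded in $C_c^\infty$. We use the following from \cite[Section 1]{Du}; see also \cite[Chapter 8]{GS}.

\begin{enumerate}
\item[(L1)] Elements of $I^m(\Lambda)$ can be summed asymptotically, and can be decomposed by partitions of unity on $\Lambda$. Near a point of $\Lambda$, any non-degenerate phase which parametrizes $\Lambda$ may be used in \eqref{E:osc}. One may take $k$ to be the corank of the projection $\Lambda\to\R^n$ at that point, and then $\psi''_{\theta\theta}=0$ there.\smallskip

\item[(L2)] The principal symbol identifies $I^m/I^{m+1}$ with bounded families of compactly supported half-densities on $\Lambda$ with values in a flat Hermitian line bundle, modulo $O(\hbar)$. For \eqref{E:osc} it is the restriction of $a$ to $\{\psi'_\theta=0\}$, times a non-vanishing section determined by $\psi$. Continuation around a loop multiplies a flat section of the line bundle by $\exp(\frac i\hbar\oint\zeta\cdot dz-\frac{i\pi}2\alpha)$, where $\alpha$ is the Maslov index of the loop.\smallskip

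\item[(L3)] If $p(z,\zeta)$ is a real symbol independent of $\hbar$, then $\Op_\hbar(p)$ preserves $I^m(\Lambda)$ and multiplies principal symbols by $p$. If $p|_\Lambda=0$, then $\hbar^{-1}\Op_\hbar(p)$ preserves $I^m(\Lambda)$. It acts on principal symbols as $-i$ times the Lie derivative along the Hamilton field of $p$.
\end{enumerate}

\subsection{Chords}
We apply this to Weyl symbols, so $n=2d$. Put $\mathbb J(x,\xi)=(\xi,-x)$, so that $\Xi=\mathbb J\nabla H$. Identify $(z,\zeta)\in T^*\R^{2d}$ with the chord $(w_+,w_-)$ given by $w_\pm=z\mp\frac12\mathbb J\zeta$. The base projection becomes the midpoint map. The Moyal product formula reads
\begin{equation}\label{E:Moyal}
\begin{aligned}
\sigma_\hbar(\Op_\hbar(a)X)&=\Op_\hbar(a(w_+))\,\sigma_\hbar(X),\\
\sigma_\hbar(X\Op_\hbar(a))&=\Op_\hbar(a(w_-))\,\sigma_\hbar(X),
\end{aligned}
\end{equation}
where the operators on the right act on functions on $\R^{2d}$. The Hamilton equations of $H(w_+)$ are $\dot z=\frac12\Xi(w_+)$ and $\dot\zeta=-\nabla H(w_+)$. Their flow is $(w_+,w_-)\mapsto(\Phi^tw_+,w_-)$.

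\subsection{Zoll points}\label{S:Zoll}
The Zoll points form an open invariant subset of $\Sigma_E$. There $T$ is a first return time, hence smooth. If $\Omega$ is a connected open invariant set of Zoll points, then
\[
\Lambda_\Omega=\{(\Phi^tw,w):\ w\in\Omega,\ t\in\R\}
\]
is an embedded Lagrangian, with coordinates $w$ and $t$ modulo $T(w)$. The loops $t\mapsto(\Phi^tw,w)$ are all homotopic in $\Lambda_\Omega$, and $\alpha$ denotes their Maslov index. Along them $\oint\zeta\cdot dz=\frac12\oint\mathbb Jw_+\cdot dw_+=S$, so $S$ is constant on $\Omega$. Define $\epsilon=\epsilon(\hbar)\in(-\pi,\pi]$ by
\begin{equation}\label{E:eps}
e^{i\epsilon}=e^{iS/\hbar-i\pi\alpha/2},\qquad\text{so that }\epsilon(\hbar_N)=0.
\end{equation}

\begin{lemma}\label{L:Zoll}
{\rm(a)} If $T$ is bounded near $z_0$ in $\Sigma_E$, and the linearized Poincar\'e map at $z_0$ is the identity, then $z_0$ is a Zoll point.

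{\rm(b)} If $\Sigma_E$ is connected and every periodic point is a Zoll point, then $\Sigma_E$ is Zoll.
\end{lemma}

\begin{proof}
(a) Let $P$ be the Poincar\'e map of a small section through $z_0$, in local coordinates. During a bounded time, the orbit of a point $y$ of the section close to $z_0$ meets the section only at iterates $P^j(y)$ with $j\le j_0$, where $j_0$ is fixed. Hence $P^j(y)=y$ for some $1\le j\le j_0$, and $P^m=\mathrm{id}$ near $z_0$ for $m=j_0!$. We now use Bochner's averaging. The map $F=\frac1m\sum_{j=0}^{m-1}P^j$ satisfies $F\circ P=F$ and $dF(z_0)=I$. So $F$ is locally injective, and $P=\mathrm{id}$ near $z_0$.

(b) Every non-empty compact regular energy surface of $\frac12|\xi|^2+V(x)$ carries a periodic orbit \cite{Be}. So the set of Zoll points has a component $\Omega\neq\emptyset$, which is open. Since $\Sigma_E$ contains no equilibrium, $\xi$ cannot vanish on an arc of an orbit. By compactness, $\int_0^1|\xi_t|^2dt\ge c>0$ along all orbits in $\Sigma_E$. Thus $S=\int_0^T|\xi_t|^2dt\ge c\lfloor T\rfloor$, and $T$ is bounded on $\Omega$. It is also bounded below. Limit points of $\Omega$ are therefore periodic, hence Zoll. So $\Omega$ is closed, and $\Omega=\Sigma_E$.
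\end{proof}

\section{Scaling in a Planck cell: Proof of Theorems \ref{T:cell} and \ref{T:converse}}

We use the notation of Section \ref{S:cellintro} and of (W5). The map $\hbar^{-1/2}D_\hbar$ is symplectic. Composing a metaplectic operator over it with the dilation by $\hbar^{1/2}$ and with $\mathcal T(z_0)$, we obtain a unitary $\ucal=\ucal_\hbar$, strongly continuous in $\hbar>0$, with
\[
\ucal^*\Op_\hbar(a)\,\ucal=\Op_1(a\circ B_\hbar).
\]
In particular,
\begin{equation}\label{E:K}
\wcal_{\hbar,J}\circ B_\hbar=\sigma_1(K_{\hbar,J}),\qquad K_{\hbar,J}:=\hbar^{-1/3}\ucal^*\Pi_{\hbar,J}\,\ucal\ge0.
\end{equation}
The model operator is $\widehat H_0=\Op_1(H_0)=e^{-i\kappa s^3/6}(-i\partial_s)e^{i\kappa s^3/6}$. Its group preserves $\scal$. Define a surjection $\Theta:\scal(\R^d)\to\scal(\R^{d-1})$ by
\[
\Theta\phi=\int_\R e^{i\kappa s^3/6}\phi(s,\cdot)\,ds .
\]
For every bounded operator $\mathsf B$ on $L^2(\R^{d-1})$,
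\begin{align}
\int_\R\langle e^{-it\widehat H_0}(I\otimes\mathsf B)\phi,\phi\rangle\,dt&=\langle\mathsf B\Theta\phi,\Theta\phi\rangle,\label{E:Theta1}\\
\sigma_1\big(\tfrac1{2\pi}\Theta^*\mathsf B\Theta\big)&=\Ai_\kappa(H_0)\otimes\sigma_1(\mathsf B).\label{E:Theta2}
\end{align}
The first identity holds because $-i\partial_s$ generates translations. The second follows from \eqref{E:Aik} and $(s+t/2)^3-(s-t/2)^3=3s^2t+t^3/4$.

\subsection{Propagation of squeezed wave packets}

\begin{lemma}\label{L:packets}
The following hold as $\hbar\to0$.
\begin{enumerate}
\item[(i)] For each $t$, $\ucal^*e^{-i\hbar^{1/3}tQ}\ucal\to e^{-it\widehat H_0}$ strongly.
\item[(ii)] If $T=T(z_0)<\infty$, then $e^{-iS/\hbar}\ucal^*e^{-iTQ}\ucal\to I\otimes\mu$ strongly, where $\mu$ is a metaplectic operator over $\pcal$.
\item[(iii)] For $|t|\le R$ and $\phi\in\scal$,
\[
|\langle e^{-itQ}\ucal\phi,\ucal\phi\rangle|\le C_R\|\phi\|_*^2\big(1+\hbar^{-1/3}|z_t-z_0|\big)^{-2}.
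\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\hbar^{1/3}\ucal^*Q\,\ucal$ has symbol $u_\hbar\circ B_\hbar$. By Taylor's formula and \eqref{E:V}, this is $H_0+O_*(\hbar^{1/6})$. Duhamel's formula and (W4) give convergence on $\scal$, hence on $L^2$.

(ii) By (W5), $Z(t)=\ucal^*U_2(t)^*e^{-itQ}\ucal$ solves $i\partial_tZ=\Op_1(p_t)Z$, where
\[
p_t(v)=\hbar^{-1}(H-E-H_t^{(2)})(z_t+M_tD_\hbar v).
\]
For $v=(s,\tau,y)$ we have $M_tD_\hbar v=\hbar^{1/3}\big(s\,\Xi(z_t)+O(\hbar^{1/6})v\big)$. Taylor's formula gives
\[
p_t=\tfrac16H'''(z_t)(\Xi,\Xi,\Xi)\,s^3+O_*(\hbar^{1/6}).
\]
Along the orbit $\dot\Xi=\mathbb JH''\Xi$, and $\mathbb J$ is antisymmetric. Therefore
\[
\frac d{dt}\kappa(z_t)=H'''(\Xi,\Xi,\Xi)+2\langle H''\Xi,\mathbb JH''\Xi\rangle=H'''(\Xi,\Xi,\Xi).
\]
Let $Z_0(t)$ be multiplication by $e^{-i(\kappa(z_t)-\kappa(z_0))s^3/6}$. It preserves $\scal$, so by (W4) we have $\|\partial_t(Z^*Z_0\phi)\|=O(\hbar^{1/6})$ for $\phi\in\scal$ and $0\le t\le T$. Since $Z_0(T)=I$, it follows that $Z(T)\to I$ strongly.

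Next, $\delta_T=S$. So $e^{-iS/\hbar}\ucal^*U_2(T)\ucal$ is a metaplectic operator over $D_\hbar^{-1}M_TD_\hbar$, continuous in $\hbar>0$. The map $M_T$ fixes $\partial_s$ and preserves $\tau$. Hence
\[
D_\hbar^{-1}M_TD_\hbar(s,\tau,y)=\big(s+\hbar^{1/3}c_1\tau+\hbar^{1/6}c_2\cdot y,\ \tau,\ \pcal y+\hbar^{1/6}\tau c_3\big)
\]
for a constant $c_1$ and constant vectors $c_2,c_3$. This path of matrices extends continuously to $\hbar=0$, with value $I\oplus\pcal$. Its lift to the metaplectic group therefore converges strongly to an operator $I\otimes\mu$. This proves (ii).

(iii) Choose a linear form $\ell$ of norm one with $\ell(z_t-z_0)=|z_t-z_0|$. Put $a(z)=\arctan\ell(z-z_0)$, $A=\Op_\hbar(a)$ and $a_t=a(z_t)$. As $\Sigma_E$ is bounded, $a_t\ge c|z_t-z_0|$. Since $a$ is a function of one linear form, $\Op_\hbar(a^2)=A^2$. For $j=0,1,2$, the symbols $a^j\circ B_\hbar$ and $(a\circ\Phi^t-a_t)^j\circ B_\hbar$ are $O_*(\hbar^{j/3})$. So (W3) and (W4) give
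\[
\|A^j\ucal\phi\|+\|(A-a_t)^je^{-itQ}\ucal\phi\|\le C_R\hbar^{j/3}\|\phi\|_*.
\]
Inserting $a_t^2=A^2-2A(A-a_t)+(A-a_t)^2$ in the inner product, we obtain
\[
a_t^2\,|\langle e^{-itQ}\ucal\phi,\ucal\phi\rangle|\le C_R\hbar^{2/3}\|\phi\|_*^2.
\]
Together with the trivial bound $\|\phi\|^2$, this is (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T:cell}}\label{S:cellproof}
For $\phi\in\scal$, consider the positive measures $\nu_\hbar(J)=\langle K_{\hbar,J}\phi,\phi\rangle$. For $g\in C_c^\infty(\R)$ put
\begin{equation}\label{E:fg}
f_g(\lambda)=\frac1{2\pi}\int g(t)e^{-it\lambda}dt.
\end{equation}
Then
\begin{equation}\label{E:nuint}
\int f_g\,d\nu_\hbar=\frac{\hbar^{-1/3}}{2\pi}\int g(t)\langle e^{-itQ}\ucal\phi,\ucal\phi\rangle\,dt .
\end{equation}
On a bounded time interval, $|z_t-z_0|\ge c\operatorname{dist}(t,T\Z)$, where $T\Z$ means $\{0\}$ if $T=\infty$. By Lemma \ref{L:packets}(iii), \eqref{E:nuint} is at most $C\|\phi\|_*^2\sup|g|$ in modulus, with $C$ depending only on $\supp g$. Apply this to the translates of one $f_g\ge\mathbf 1_{[0,1]}$ to get
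\begin{equation}\label{E:apriori}
\nu_\hbar([\lambda,\lambda+1])\le C\|\phi\|_*^2\qquad\text{for all }\lambda\in\R.
\end{equation}

Suppose $z_0$ is periodic. On $|t-kT|\le T/2$ substitute $t=kT+\hbar^{1/3}t'$. By Lemma \ref{L:packets}, the inner product in \eqref{E:nuint} tends to $\langle e^{-it'\widehat H_0}(I\otimes\M^k)\phi,\phi\rangle$ and is dominated by $C\langle t'\rangle^{-2}$. By \eqref{E:Theta1},
\[
\int f_g\,d\nu_\hbar\longrightarrow\frac1{2\pi}\sum_{k\in\Z}g(kT)\langle\M^k\Theta\phi,\Theta\phi\rangle .
\]
If $z_0$ is not periodic, the same argument leaves only the term $k=0$. Poisson summation gives $\sum_kg(kT)e^{-ikT\lambda}=\frac{2\pi}T\sum_jf_g(\lambda+2\pi j/T)$. By the spectral theorem for $\M$, the limit is therefore $\int f_g\,d\nu$, where
\begin{equation}\label{E:nu}
\nu(J)=\frac1{2\pi}\langle\mathsf N_J\Theta\phi,\Theta\phi\rangle,\qquad
\mathsf N_J=\begin{cases}|J|\,I,&T=\infty,\\ \frac{2\pi}Tn_J(\M),&T<\infty.\end{cases}
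\end{equation}
The functions $f_g$ are dense in $\scal(\R)$. With \eqref{E:apriori}, this shows that $\nu_\hbar\to\nu$ vaguely.

The hypothesis on the endpoints gives $\nu(\partial J)=0$, so $\nu_\hbar(J)\to\nu(J)$. By polarization, the kernel of $K_{\hbar,J}$ converges on tensor products to the kernel of $\frac1{2\pi}\Theta^*\mathsf N_J\Theta$. By \eqref{E:apriori}, the Cauchy--Schwarz inequality and the kernel theorem, these kernels are bounded in $\scal'$. So they converge in $\scal'$, and so do the Weyl symbols. The theorem follows from \eqref{E:K} and \eqref{E:Theta2}.\qed

\subsection{Proof of Theorem \ref{T:converse}}

\begin{prop}\label{P:rigid}
Suppose that $(\hbar_n,J_n)$ has an interface limit $G$ at $z_0$, and that $J_n\subset[-r,r]$ for large $n$. Then $\kappa(z_0)\ne0$ and $G(z_0,\cdot)=c\Ai_{\kappa(z_0)}$, with
\begin{equation}\label{E:c}
0<c\le2r+\frac{2\pi}{T(z_0)}.
\end{equation}
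If $z_0$ is periodic and $\M$ is defined along a subsequence of $\hbar_n$, then the spectrum of $\M$ lies in the arc $\{e^{-iT\lambda}:|\lambda|\le r\}$.
\end{prop}

\begin{proof}
In the periodic case, pass to a subsequence along which $\M$ is defined. The symbols of $K_{\hbar_n,J_n}$ converge locally uniformly to $G(z_0,H_0)$. They are bounded in $\scal'$ by \eqref{E:apriori}, so they converge in $\scal'$. Let $K:\scal\to\scal'$ be the operator with the limiting symbol. Vague convergence gives $\limsup\nu_{\hbar_n}([-r,r])\le\nu([-r,r])$. Hence
\[
0\le\langle K\phi,\phi\rangle\le\frac1{2\pi}\langle\mathsf N_{[-r,r]}\Theta\phi,\Theta\phi\rangle .
\]
By the Cauchy--Schwarz inequality, the form of $K$ factors through $\Theta$. Thus $K=\frac1{2\pi}\Theta^*\mathsf B\Theta$ for a bounded operator $\mathsf B$ with $0\le\mathsf B\le\mathsf N_{[-r,r]}$. By \eqref{E:Theta2},
\[
\Ai_\kappa(H_0)\otimes\sigma_1(\mathsf B)(y)=G(z_0,H_0).
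\]
The right side is continuous, not identically zero, and independent of $y$. So $\mathsf B=cI$ with $c>0$, $G(z_0,\cdot)=c\Ai_\kappa$, and $\kappa\ne0$.

We now have $cI\le\mathsf N_{[-r,r]}$. Since $n_{[-r,r]}\le1+rT/\pi$ in the periodic case, \eqref{E:nu} gives \eqref{E:c} in both cases. Since $n_{[-r,r]}$ vanishes off the arc, the spectral projection of $\M$ for the complement of the arc is zero.
\end{proof}

An interface limit at $z_0$ is also an interface limit at all nearby $z\in\Sigma_E$. So $G(z,\cdot)=c(z)\Ai_{\kappa(z)}$ there, and $c(z)=G(z,0)/\Ai_{\kappa(z)}(0)$ is continuous and positive.

If the windows are thin, we may let $r\to0$ in Proposition \ref{P:rigid}. This gives $T(z)\le2\pi/c(z)$, so $T$ is bounded near $z_0$. It also shows that at $z_0$ the spectrum of $\M$ is $\{1\}$. Then $\mu$ is a scalar, and $\pcal=I$ by metaplectic covariance. By Lemma \ref{L:Zoll}(a), $z_0$ is a Zoll point.\qed

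\section{Wigner distributions of the propagator and of the cluster projection}

\subsection{The propagator for short times}
For $|t|<t_0$ with $t_0$ small, $w\mapsto\frac12(w+\Phi^tw)$ is a diffeomorphism of $\R^{2d}$. We take $2t_0$ smaller than every period on $\Sigma_E$. Let $(w_+,w_-)(t,z)$ be the chord with midpoint $z$ and $w_+=\Phi^tw_-$. By uniqueness, $w_\pm(-t,z)=w_\mp(t,z)$. Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ near $E$. The next formula is known \cite{B89,HZ3}. We derive it in order to record its parity in $t$.

\begin{prop}\label{P:WKB}
For $|t|<t_0$, modulo $O(\hbar^\infty)$ in $\scal$,
\[
\sigma_\hbar\big(e^{-itQ}\chi(\Hh)\big)(z)=e^{-i\Psi(t,z)/\hbar}\big(a_0(t,z)+\hbar\,\tilde a(t,z;\hbar)\big),
\]
where $a_0$ and $\tilde a$ are smooth and compactly supported in $z$, uniformly in $\hbar$. The phase $\Psi$ is odd in $t$, the amplitude $a_0$ is even in $t$, and
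\begin{gather}
\partial_t\Psi=H(w_\pm)-E=H(z)-E+\tfrac18\kappa(z)t^2+O(t^4),\label{E:Psi}\\
a_0=\chi(H(w_-))\det\big(\tfrac12(I+d\Phi^t(w_-))\big)^{-1/2}.\notag
\end{gather}
\end{prop}

\begin{proof}
By \eqref{E:Moyal}, the symbol solves $i\hbar\partial_t\sigma=\Op_\hbar(H(w_+)-E)\sigma$ on $\R^{2d}$, with the non-oscillatory initial value in (W2). The flow of $H(w_+)$ carries the zero section to $\{(\Phi^tw,w):w\in\R^{2d}\}$, which projects diffeomorphically to the base. So the usual WKB construction applies. Its eikonal equation is $\partial_t\Psi=H(w_+)-E$ with $\Psi(0,\cdot)=0$, and its transport equation gives the stated $a_0$.

Since $H(w_+)=H(w_-)$, the function $\partial_t\Psi$ is even in $t$. So is $a_0$, because $\det(I+M^{-1})=\det(I+M)$ for symplectic $M$. Finally, $w_+-z=z-w_-$ is odd in $t$, so $w_\pm=z\pm\frac t2\Xi(z)+O(t^3)$. Taylor expansion of $\frac12(H(w_+)+H(w_-))$ about $z$ gives \eqref{E:Psi}.
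\end{proof}

\subsection{The cluster projection}
Let $\Omega$ be as in Section \ref{S:Zoll}, with $T^*=\sup_\Omega T<\infty$. Write $\ical^m$ for the operators whose Weyl symbols lie in $I^m(\Lambda_\Omega)$. By \eqref{E:Moyal} and (L3), left multiplication by $Q$ preserves $\ical^m$. It acts on principal symbols as $-i$ times the Lie derivative along $\partial_t$.

With $t$ as fiber variable, $-\Psi$ is a non-degenerate phase for the manifold of chords $(\Phi^tw,w)$ with $|t|<t_0$ and $w\in\Sigma_E$. Let $\e$ be the non-vanishing principal symbol on this manifold given by the amplitude $a_0/2\pi$. For $g\in C_c^\infty(-t_0,t_0)$, Proposition \ref{P:WKB} shows that $f_g(Q)\chi(\Hh)$ has order $\frac12$ and principal symbol $g(t)\e$. Since $Qf_g(Q)=f_{-ig'}(Q)$, the Lie derivative of $\e$ along $\partial_t$ vanishes.

Extend $\e$ invariantly to the covering $\R\times\Omega$ of $\Lambda_\Omega$. The deck transformation $(t,w)\mapsto(t+T(w),w)$ preserves every $\partial_t$-invariant half-density. By (L2) and \eqref{E:eps}, $\e(t+T(w),w)=e^{i\epsilon}\e(t,w)$. Principal symbols on $\Lambda_\Omega$ are therefore the sections
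\begin{equation}\label{E:quasi}
q(t,w)\,\e\qquad\text{with}\qquad q(t+T(w),w)=e^{-i\epsilon}q(t,w),
\end{equation}
and $Q$ acts on $q$ as $-i\partial_t$.

\begin{prop}\label{P:cluster}
Let $\Gamma=\Op_\hbar(\gamma)$, where $\gamma\in C_c^\infty$ is real and $\supp\gamma\cap\Sigma_E\subset\Omega$. Let $\hbar\to0$ along a sequence with $\epsilon(\hbar)\to\epsilon_0$.
\begin{enumerate}
\item[(i)] Let $J\subset\R$ be compact, with $e^{i(\epsilon_0+\lambda T(w))}\ne1$ for all $\lambda\in J$ and $w\in\Omega$. Then $\|\Pi_{\hbar,J}\Gamma\|_\tr=O(\hbar^\infty)$.
\item[(ii)] If $\epsilon_0=0$ and $0<r<2\pi/T^*$, then $\|\Pi_{\hbar,[-r,r]}\Gamma-Y\|_\tr=O(\hbar^\infty)$ for some $Y\in\ical^{1/2}$ with principal symbol
\[
\frac{2\pi}{T(w)}\,e^{-i\epsilon t/T(w)}\gamma(w)\,\e .
\]
\end{enumerate}
\end{prop}

\begin{proof}
In case (i) let $\mathcal K=J$. In case (ii) let $\mathcal K=\{\lambda\in\C:r\le|\lambda|\le r_1\}$, where $r<r_1<2\pi/T^*$. Choose $g\ge0$, $g\not\equiv0$, supported so close to $0$ that the entire function $f=f_g$ has positive real part on a closed disc about $0$ containing $\mathcal K$. The operator $X=f(Q)\chi(\Hh)\Gamma$ lies in $\ical^{1/2}$. Its principal symbol is $g(t)\gamma(w)\e$ for $|t|\le T(w)/2$.

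Let $\lambda\in\mathcal K$ and let $q_0$ be as in \eqref{E:quasi}. The equation $(-i\partial_t-\lambda)q=q_0$ is solved in the same class by
\begin{equation}\label{E:solve}
q(t,w)=\frac i{1-e^{i(\epsilon+\lambda T(w))}}\int_0^{T(w)}e^{i\lambda t'}q_0(t-t',w)\,dt'.
\end{equation}
For small $\hbar$, and $w$ in a compact subset of $\Omega$, the denominator is bounded away from zero. The support in $w$ is not enlarged. So we can solve $(Q-\lambda)Y_\lambda=X$ modulo $\ical^{3/2}$, then modulo $\ical^{5/2}$, and so on. Asymptotic summation gives a bounded family $Y_\lambda\in\ical^{1/2}$, continuous in $\lambda\in\mathcal K$, such that uniformly in $\lambda$
\begin{equation}\label{E:param}
\|(Q-\lambda)Y_\lambda-X\|_\tr=O(\hbar^\infty).
\end{equation}

Let $Q\phi=\lambda\phi$ with $\lambda\in\mathcal K$ and $\|\phi\|=1$. Taking adjoints in \eqref{E:param} gives $\overline{f(\lambda)}\,\Gamma\phi=X^*\phi=O(\hbar^\infty)$. By (W2) there are $O(\hbar^{-d})$ such eigenvalues, counted with multiplicity. This proves (i).

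For (ii), the same count gives $r'=r'(\hbar)\in(r,r_1)$ such that $\pm r'$ lie at distance at least $\hbar^{d+1}$ from the spectrum of $Q$. By (i), we may replace $r$ by $r'$. By Cauchy's formula and \eqref{E:param},
\[
\Pi_{\hbar,[-r',r']}\Gamma=\frac1{2\pi i}\oint_{|\lambda|=r'}(\lambda-Q)^{-1}X\frac{d\lambda}{f(\lambda)}
=-\frac1{2\pi i}\oint_{|\lambda|=r'}Y_\lambda\frac{d\lambda}{f(\lambda)}+O(\hbar^\infty)
\]
in trace norm. Let $Y\in\ical^{1/2}$ be the first term on the right. The principal symbol of $Y_\lambda$ is given by \eqref{E:solve}, with $q_0$ the symbol of $X$. For small $\hbar$, its only pole inside the contour is $\lambda_0=-\epsilon/T(w)$. By \eqref{E:fg}, the residue there is $-\frac{2\pi}{T(w)}f(\lambda_0)e^{i\lambda_0t}\gamma(w)$. This gives the stated symbol.
\end{proof}

\section{Interface scaling at Zoll points: Proof of Theorems \ref{T:Airy} and \ref{T:class}}

\subsection{Short chords}

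\begin{lemma}\label{L:short}
Let $z_0\in\Omega$ and $\kappa(z_0)\ne0$. Let $Y_0\in\ical^{1/2}$ be microsupported sufficiently near the chord $(z_0,z_0)$, with principal symbol $\frac{2\pi}{T(w)}\e$ in a neighborhood of that chord. Then, on a fixed neighborhood of $z_0$,
\[
\hbar^{-1/3}\sigma_\hbar(Y_0)=b\,\Ai(\hbar^{-2/3}\rho)+O\big(\hbar\langle u\rangle^{-1/4}\big),
\]
with smooth $\rho$ and $b$ satisfying \eqref{E:rhob}.
\end{lemma}

\begin{proof}
By \eqref{E:Psi}, $t=0$ is an isolated zero of $\partial_t\Psi(\cdot,z_0)$, of order two. So for $z$ close to $z_0$, only $t$ close to $0$ matters. By (L1) and (L2), for such $z$,
\[
\sigma_\hbar(Y_0)(z)=\int e^{-i\Psi/\hbar}g_1(t)(a_1+\hbar a_2)\,dt+O(\hbar^\infty),\qquad
a_1=\frac{a_0}2\Big(\frac1{T(w_+)}+\frac1{T(w_-)}\Big).
\]
Here $g_1$ is a cutoff equal to $1$ near $0$, and $a_2$ is bounded in $C^\infty$. We have used that $T(w_+)=T(w_-)$ on the critical set, in order to choose $a_1$ even in $t$.

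Apply Lemma \ref{L:CFU}. Write $\Psi=v^3/3+\rho v+\Psi_0$, and let $p_0,p_1$ be the coefficients belonging to $g_1a_1$. Compare $\partial_t\Psi=(v^2+\rho)\partial_tv$ with \eqref{E:Psi}. For $z\in\Sigma_E$, the double zero at $t=0$ gives
\[
\rho=0,\qquad v(0,z)=0,\qquad\partial_tv(0,z)=\tfrac12\kappa^{1/3},\qquad\text{and hence}\quad p_0=\frac2{T|\kappa|^{1/3}}.
\]
For general $z$, setting $t=0$ gives $\rho=(H-E)/\partial_tv-v^2$. This proves \eqref{E:rhob} with $b=2\pi p_0$. In particular $\rho$ is a defining function of $\Sigma_E$, and $|\hbar^{-2/3}\rho|$ is comparable to $|u|$.

Where $\rho<0$, the phase has the two critical points $v=\pm\sqrt{-\rho}$. Since $\Psi$ is odd, they correspond to opposite values of $t$. Their critical values are opposite, so $\Psi_0=0$. The functions $a_1$ and $|\partial_t^2\Psi|=2|v|\,|\partial_tv|^2$ take equal values at the two points. So $a_1/|\partial_tv|$ does too, and $p_1=0$.

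Thus the smooth functions $\Psi_0$ and $p_1$ vanish for $\rho\le0$, and are $O(\rho^\infty)$ for $\rho\ge0$. Since $\Ai$ and $\Ai'$ decay rapidly on the positive axis, replacing $\Psi_0$ and $p_1$ by $0$ costs $O(\hbar^\infty)$. By \eqref{E:Aibounds}, the remaining error in $\hbar^{-1/3}\sigma_\hbar(Y_0)$, including the contribution of $a_2$, is
\[
O\big(\hbar\langle u\rangle^{-1/4}+\hbar^{4/3}\langle u\rangle^{1/4}\big).
\]
The first term dominates because $|u|\le C\hbar^{-2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Airy}}
Choose $\Omega\ni z_0$ so small that $r<2\pi/T^*$. Choose $\gamma$ as in Proposition \ref{P:cluster}, equal to $1$ on an open ball $B$ about $z_0$. For $\delta$ small and $z$ near $z_0$, the compact sets
\[
\{w\notin B:\ |H(w)-E|\le\delta\}\qquad\text{and}\qquad\{w:\ |H(2z-w)-E|\le\delta\}
\]
are a fixed positive distance apart. Otherwise a limit point would give $w\ne z_0$ with both $w$ and $2z_0-w$ in $\Sigma_E$, contrary to the hypothesis.

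Let $\chi_1\in C_c^\infty(E-\delta,E+\delta)$ equal $1$ near $E$. For $J\subset[-r,r]$ and small $\hbar$ we have $\Pi_{\hbar,J}=\chi_1(\Hh)\Pi_{\hbar,J}\chi_1(\Hh)$. By (W1) and (W2),
\begin{equation}\label{E:local}
\big|\sigma_\hbar\big(\Pi_{\hbar,J}(I-\Gamma)\big)(z)\big|\le C\hbar^{-d}\,\big\|\chi_1(\Hh)(I-\Gamma)\cdot R_z\chi_1(\Hh)R_z\big\|=O(\hbar^\infty),
\end{equation}
because the two factors are microsupported in the two sets above. This is uniform in $J$ and in $z$ near $z_0$.

Since $\epsilon(\hbar_N)=0$, Proposition \ref{P:cluster}(ii) and (W1) now give $\sigma_\hbar(\Pi_{\hbar,[-r,r]})=\sigma_\hbar(Y)+O(\hbar^\infty)$ near $z_0$. The only chord of $\Lambda_\Omega$ with midpoint $z_0$ is $(z_0,z_0)$. So near $z_0$ only the part of $Y$ microsupported near this chord contributes, and Lemma \ref{L:short} gives \eqref{E:uniform}.

By \eqref{E:rhob},
\[
\hbar^{-2/3}\rho=2\kappa^{-1/3}u+O(\hbar^{2/3}u^2),\qquad b=\frac{4\pi}{T|\kappa|^{1/3}}+O(\hbar^{2/3}|u|).
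\]
So \eqref{E:scaling} follows from \eqref{E:Aibounds} and the mean value theorem.

Finally, fix $r'\in(0,r)$. By Proposition \ref{P:cluster}(i) and \eqref{E:local}, $\wcal_{\hbar,[-r,r]}-\wcal_{\hbar,[-r',r']}=O(\hbar^\infty)$ on a neighborhood of $z_0$ which does not depend on $r'$. A diagonal choice gives $r_N\to0$ for which the difference is $O(\hbar^2)$. This is smaller than both error terms.\qed

\subsection{Degenerate long chords}

\begin{lemma}\label{L:long}
Let $\Sigma_E$ be connected and Zoll, and let $\Omega=\Sigma_E$. Suppose that $Y\in\ical^{1/2}$, defined along a sequence $\hbar\to0$, has principal symbol bounded away from zero. If $z_0\in\mathcal C$, then the functions
\[
F_\hbar(v)=\hbar^{-1/3}\sigma_\hbar(Y)(z_0+\hbar^{2/3}v),\qquad v\in\R^{2d},
\]
do not converge locally uniformly.
\end{lemma}

\begin{proof}
There is a point $(z_0,\zeta_0)\in\Lambda$, with $\zeta_0\ne0$, where the base projection has corank $k\ge1$. For $\eta\in C_c^\infty(\R^{2d})$ put
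\[
I_\hbar=\int F_\hbar(v)\,\eta(v)\,e^{-i\hbar^{-1/3}\zeta_0\cdot v}\,dv.
\]
If $F_\hbar$ converged locally uniformly, the Riemann--Lebesgue lemma would give $I_\hbar\to0$. We show that this fails for some $\eta$.

For any phase $\psi$, with an error that is $O(\hbar^{1/3})$ together with its $v$-derivatives on $\supp\eta$,
\begin{equation}\label{E:lin}
\frac{\psi(z_0+\hbar^{2/3}v,\theta)}\hbar-\frac{\zeta_0\cdot v}{\hbar^{1/3}}
=\frac{\psi(z_0,\theta)}\hbar+\frac{(\psi'_z(z_0,\theta)-\zeta_0)\cdot v}{\hbar^{1/3}}+O(\hbar^{1/3}).
\end{equation}
Integration by parts in $v$ shows that the parts of $Y$ microsupported away from $(z_0,\zeta_0)$ contribute $O(\hbar^\infty)$ to $I_\hbar$.

By (L1), the remaining part has the form \eqref{E:osc} with $m=\frac12$ and $k$ fiber variables. The amplitude is supported near $(z_0,0)$, and $|a(z_0,0;\hbar)|\ge c>0$. At $(z_0,0)$ we have $\psi'_\theta=0$, $\psi''_{\theta\theta}=0$ and $\psi'_z=\zeta_0$. Non-degeneracy of the phase then says that $L=\psi''_{z\theta}(z_0,0):\R^k\to\R^{2d}$ is injective.

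Substitute $\theta=\hbar^{1/3}\vartheta$. After subtracting the constant $\psi(z_0,0)/\hbar$, the phase \eqref{E:lin} tends to $C_3(\vartheta)+v\cdot L\vartheta$, where $C_3$ is a real cubic form. On the support of the amplitude, the coefficient of $v$ in \eqref{E:lin} has length at least $c|\vartheta|$. So the $v$-integral is $O(\langle\vartheta\rangle^{-\infty})$, uniformly in $\hbar$. Dominated convergence gives
\[
|I_\hbar|=\hbar^{(1-k)/6}\Big(|a(z_0,0;\hbar)|\,\Big|\int_{\R^k}e^{iC_3(\vartheta)}\,\hat\eta(-L\vartheta)\,d\vartheta\Big|+o(1)\Big).
\]
The last integral pairs $\hat\eta$ with a non-zero tempered measure. Fourier transforms of test functions are dense in $\scal$, so it is non-zero for some $\eta$. As $k\ge1$, we get $\liminf|I_\hbar|>0$ for this $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}
Whenever $\Sigma_E$ is Zoll we take $\Omega=\Sigma_E$, and $\gamma=1$ near $\Sigma_E$. By (W2), $\|\Pi_{\hbar,J}(I-\Gamma)\|_\tr=O(\hbar^\infty)$ for bounded $J$. So Proposition \ref{P:cluster} then describes $\Pi_{\hbar,J}$ itself.

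\medskip
\noindent{\it Proof that {\rm(ii)} implies {\rm(i)} and \eqref{E:nonconvex}.}
Let $\hbar=\hbar_N$ and $z_0\in\Sigma_E$. Write the operator of Proposition \ref{P:cluster}(ii) as $Y=Y_0+Y_1$, with $Y_0$ as in Lemma \ref{L:short} and $Y_1$ microsupported away from $(z_0,z_0)$. The chords with midpoint $z_0$ in the microsupport of $Y_1$ form a compact set of regular points of the midpoint map, so there are finitely many. Near each of them, \eqref{E:osc} holds with $k=0$. Hence $\sigma_\hbar(Y_1)=O(\hbar^{1/2})$ near $z_0$. With Lemma \ref{L:short} and the compactness of $\Sigma_E$, this gives \eqref{E:nonconvex}, and hence (i).

\medskip
\noindent{\it Proof that {\rm(i)} implies {\rm(ii)}.}
By Theorem \ref{T:converse}, $\kappa$ has no zero on $\Sigma_E$, and the limit for the window $[-r,r]$ is $c_r(z)\Ai_{\kappa(z)}$ with $c_r$ continuous.

Let $z_0$ be a periodic point, and define $\M$ along a subsequence. Proposition \ref{P:rigid}, applied for all small $r$, gives $\M=I$ and hence $\pcal=I$. Fix a small $r<\pi/T(z_0)$. Theorem \ref{T:cell}(b) gives $c_r(z_0)=2\pi/T(z_0)>2r$. By \eqref{E:c} we have $2\pi/T(z)\ge c_r(z)-2r$, so $T$ is bounded near $z_0$. By Lemma \ref{L:Zoll}(a), $z_0$ is a Zoll point. By Lemma \ref{L:Zoll}(b), $\Sigma_E$ is Zoll.

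Pass to a subsequence with $\epsilon(\hbar_n)\to\epsilon_0\in[-\pi,\pi]$. If $\epsilon_0\ne0$, Proposition \ref{P:cluster}(i) gives $\wcal_{\hbar_n,[-r,r]}=O(\hbar_n^\infty)$ for $r<|\epsilon_0|/T^*$, contrary to (i). So $\epsilon_0=0$. By Proposition \ref{P:cluster}(ii) and (W1), for small $r$ we have $\wcal_{\hbar,[-r,r]}=\hbar^{-1/3}\sigma_\hbar(Y)+O(\hbar^\infty)$ uniformly, and the principal symbol of $Y$ is bounded away from zero.

Let $z_0\in\Sigma_E$ be arbitrary. By Definition \ref{D:limit}, $\wcal_{\hbar,[-r,r]}(z_0+\hbar^{2/3}v)$ converges locally uniformly in $v$ to $G(z_0,dH(z_0)v)$. By Lemma \ref{L:long}, $z_0\notin\mathcal C$.\qed

\section{Appendix}

\subsection{The Airy function}
We use $\Ai(x)=\frac1{2\pi}\int_\R e^{i(v^3/3+xv)}dv$, for which $\Ai(0)>0$. Both $\Ai$ and $\Ai'$ decay faster than any power as $x\to+\infty$, and on all of $\R$
\begin{equation}\label{E:Aibounds}
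|\Ai(x)|\le C\langle x\rangle^{-1/4},\qquad|\Ai'(x)|\le C\langle x\rangle^{1/4}.
\end{equation}

\subsection{Stationary phase at a fold}
The following is the smooth form of the Chester--Friedman--Ursell expansion.

\begin{lemma}[{\cite[Theorem 7.5.13, and Theorem 7.7.18 with its proof]{Ho}}]\label{L:CFU}
Let $\Psi(t,z)$ be real and smooth near $(0,z_0)$, with $\partial_t\Psi=\partial_t^2\Psi=0\ne\partial_t^3\Psi$ at that point. Near it there are smooth real functions $v(t,z)$, $\rho(z)$, $\Psi_0(z)$ with
\[
\Psi=\tfrac13v^3+\rho v+\Psi_0,\qquad\partial_tv\ne0,\qquad v(0,z_0)=\rho(z_0)=0.
\]
Let $a$ be smooth and supported sufficiently near $(0,z_0)$. One can write
\[
a/|\partial_tv|=p_0(z)+p_1(z)v+(v^2+\rho)p_2(v,z)
\]
with smooth $p_j$. Uniformly for $z$ near $z_0$ and $a$ in a bounded subset of $C^\infty$,
\begin{align*}
\int e^{-i\Psi/\hbar}a\,dt=2\pi e^{-i\Psi_0/\hbar}\Big[&\hbar^{1/3}\big(p_0+O(\hbar)\big)\Ai(\hbar^{-2/3}\rho)\\
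&+i\hbar^{2/3}\big(p_1+O(\hbar)\big)\Ai'(\hbar^{-2/3}\rho)\Big]+O(\hbar^\infty).
\end{align*}
\end{lemma}

\end{document}
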